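\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{\Large\bf The sharp error in the derivation of the run-and-tumble equation from a model with biochemical pathway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run-and-tumble equations whose tumbling rate depends on the path-wise gradient of a signal arise from kinetic models with a methylation variable, when the adaptation time $\e$ is small and the response is stiff. Perthame, Tang and Vauchelet proved weak convergence. For linear adaptation with noise, Blaustein obtained an $L^1$ error of order $\sqrt\e$, up to a logarithm, which grows like $t^{3/2}$.

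We determine the size of this error. With or without noise, and for nonlinear adaptation, it is at most $C\e(1+\sqrt t)$ when the cells are initially adapted. Other initial data add a term $C\e|\log\e|$. Both bounds are attained, the first one by a periodic travelling wave. The reduced model is therefore accurate for $t\ll\e^{-2}$ and, in general, not beyond. On the torus the error is of order $\e$ uniformly in time.
\end{abstract}

\section{Introduction}

A bacterium such as {\em E. coli} swims along straight lines and changes direction at a rate which depends on a signal $M(x,t)$. There are two kinetic descriptions of this motion. In the first one \cite{ODA,DS}, the density of cells with position $x\in\RR^d$ and velocity $v\in V$ solves
\begin{equation}\label{lim}
\begin{split}
\p_t\bar p+v\cdot\nabla_x\bar p=\int_V\big[&T(D_tM(x,v',t),v,v')\,\bar p(x,v',t)\\
&-T(D_tM(x,v,t),v',v)\,\bar p(x,v,t)\big]\nu(\mathrm dv'),
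\end{split}
\end{equation}
where $D_tM=\p_tM+v\cdot\nabla_xM$ and $\nu$ is the reference measure on $V$.

The second one \cite{EO,STY} keeps track of the methylation level $m>0$ of the receptors. In the scaling of \cite{PTV} it reads
\begin{equation}\label{eps}
\begin{split}
\p_tp_\e&+v\cdot\nabla_xp_\e+\frac1\e\p_m\big(f(m-M)p_\e\big)-\sigma\e\,\p^2_{mm}p_\e\\
&=\int_V\Big[\Lambda\Big(\frac{m-M}\e,v,v'\Big)p_\e(x,v',m,t)-\Lambda\Big(\frac{m-M}\e,v',v\Big)p_\e(x,v,m,t)\Big]\nu(\mathrm dv'),
\end{split}
\end{equation}
with no flux at $m=0$. Here $\sigma=1$ if internal noise is present, and $\sigma=0$ otherwise.

Perthame, Tang and Vauchelet \cite{PTV} identified $T$ in terms of $\Lambda$ and proved that $\bar p_\e=\int p_\e\ud m$ converges weakly-$\star$ in $L^\infty$, on bounded time intervals, to a solution $\bar p_0$ of \eqref{lim}. The best quantitative result known to us is due to Blaustein \cite[Theorem 2.1]{B}. For $\sigma=1$, $f(r)=-r$, $m\in\RR$, $M\in W^{2,\infty}$ and well-prepared data, he proves by relative entropy that
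\begin{equation}\label{blau}
\|\bar p_\e(t)-\bar p_0(t)\|_{1}\le C\Big(\sqrt{\e t}\,\big(1+t+|\log\e|^{1/2}\big)+\e^2\Big).
\end{equation}
This is informative for $t\ll\e^{-1/3}$. Related limits have been studied in other scalings: by Liao \cite{L} for fast adaptation without stiff response, and by Rousset and Samaey \cite{RS}, with probabilistic tools, in the diffusive regime.

Two questions remain. What is the true order in $\e$, and does the approximation hold uniformly in time? We show that the error is $\e\sqrt t$, with matching upper and lower bounds. The exponent of $t$ is the delicate point. After each tumble a cell needs a time $\e$ to adapt, and meanwhile its tumbling rate is wrong by an amount of order one. Adding up these errors gives only $\e t$.

The results are stated in Section~\ref{sec:res}. The upper bounds are derived in Section~\ref{sec:change} from estimates proved in Section~\ref{sec:apb}. Section~\ref{sec:com} discusses the assumptions. In particular, it gives the order $\e$ in the setting of \cite{B}, which allows more general kernels, and for a signal produced by the cells. The lower bounds are proved in Section~\ref{sec:ex}.

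\section{Error bounds for fast adaptation and stiff response}\label{sec:res}

\paragraph{Assumptions.}
The set $V\subset\RR^d$ is compact, and $\nu$ is a probability measure on $V$ which is not carried by an affine hyperplane. This includes the normalized Lebesgue measure used in \cite{PTV}, the sphere, and the two-velocity model in dimension one. We assume that
\begin{gather}
M\ge m_->0,\qquad M\text{ is Lipschitz on }\RR^d\times[0,\infty),\label{M1}\\
f(r)=-rG(r),\qquad G\text{ is bounded and Lipschitz},\qquad G(r)\ge\frac{g_-}{1+|r|},\quad g_->0,\label{F}\\
0<\lambda_-\le\Lambda\le\lambda_+,\qquad \sup_{v,v'}\|\Lambda(\cdot,v,v')\|_\sigma<\infty .\label{Lam}
\end{gather}
Here $\Lambda$ is Borel and, for a function of one variable,
\[
\|\varphi\|_\sigma=\sup|\varphi|+\mathrm{Lip}(\varphi)\quad\text{if }\sigma=0,\qquad \|\varphi\|_\sigma=\sup|\varphi|\quad\text{if }\sigma=1 .
\]
So no monotonicity is required, and with noise $\Lambda$ may be discontinuous. For the rates we also assume that
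\begin{equation}\label{M2}
\nabla_{x,t}M\text{ is Lipschitz.}
\end{equation}

Let $g=G(0)$, and let $\MM_u$ be the Gaussian law with mean $-u/g$ and variance $\sigma/g$, which is a Dirac mass if $\sigma=0$. The limiting kernel of \cite{PTV} is
\begin{equation}\label{T}
T(u,v,v')=\int\Lambda(y,v,v')\,\MM_u(\mathrm dy).
\end{equation}
In both cases it is Lipschitz in $u$.

The initial datum $p^{\rm ini}$ is any probability measure, and $\bar p_0$ solves \eqref{lim}, \eqref{T} with datum $\bar p^{\rm ini}=\int p^{\rm ini}\ud m$. Solutions are mild solutions, that is, the laws of the Markov processes described in Section~\ref{sec:change}. We write $\|\cdot\|_1$ for the total variation norm, which is the $L^1$ norm for densities. The distance of the datum to adaptation is measured by
\[
I_\e=\int\Big[1+\log\Big(1+\frac{|m-M(x,0)|}\e\Big)+|m-M(x,0)|\Big]\ud p^{\rm ini}.
\]
This is $O(1)$ if $m-M=O(\e)$ initially. It is $O(1+|\log\e|)$ for any fixed datum for which $m-M$ is integrable.

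Finally, $q_\e$ is the image of $p_\e$ under $m\mapsto y=(m-M)/\e$, and
\[
\|\mu\|_*=\sup\Big\{\int\Phi\ud\mu:\ \Phi\text{ Borel},\ \|\Phi(x,v,\cdot)\|_\sigma\le1\text{ for all }(x,v)\Big\}.
\]
For $\sigma=1$ this is again the total variation norm.

\paragraph{The main result.}
The constants $C,c>0$ below depend only on $V$, $\nu$, $G$ and the bounds in the assumptions, and on the periods in the periodic case.

\begin{theorem}[Error estimate]\label{th1}
Let $\sigma\in\{0,1\}$ and assume \eqref{M1}--\eqref{M2}. For all $\e\in(0,1]$, all $t>0$ and all initial data,
\begin{align}
\|\bar p_\e(t)-\bar p_0(t)\|_1&\le C\e\,\big(I_\e+\sqrt t\,\big),\label{main}\\
\|q_\e(t)-\bar p_0(t)\,\MM_{D_tM}\|_*&\le C\e\,\big((1+t^{-1})I_\e+\sqrt t\,\big).\label{prof}
\end{align}
If $M$ is periodic in $x$ and the equations are posed on the torus, both bounds hold without the term $\sqrt t$.
\end{theorem}

\paragraph{Optimality.}
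Neither term in \eqref{main} can be reduced, even for smooth coefficients which satisfy all the assumptions of \cite{PTV}. We write $x^1,v^1$ for the first coordinates of $x,v$.

\begin{theorem}[Lower bounds]\label{th2}
Let $\sigma\in\{0,1\}$, let $\nu$ be uniform on the unit ball $V$, and take
\[
f(r)=-r,\qquad M=2+\kappa\sin(x^1-t),\qquad \Lambda=1+\delta\tanh(1-y).
\]
{\rm(i)} There are $\kappa,\delta\in(0,\frac12]$ and $c,t_0,\e_1>0$ with the following property. If $\bar p^{\rm ini}$ is uniform on $[0,2\pi]^d\times V$ and $p^{\rm ini}$ is carried by $\{|m-M|\le\e\}$, then
\[
\|\bar p_\e(t)-\bar p_0(t)\|_1\ge c\,\min\big(1,\e\sqrt t\,\big)\qquad\text{for all }\e\le\e_1,\ t\ge t_0 .
\]
{\rm(ii)} Let $\kappa=0$ and $\delta=\frac12$. Let $p^{\rm ini}$ be the product of a law on $\{3\le m\le4\}$ and a law $\bar p^{\rm ini}$ with $\int v^1\ud\bar p^{\rm ini}>0$. Then $\|\bar p_\e(1)-\bar p_0(1)\|_1\ge c\,\e|\log\e|$ for small $\e$, where $c>0$ depends on $\bar p^{\rm ini}$.
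\end{theorem}

In particular, convergence is not uniform in time in the whole space.

\paragraph{Rough signals.}
Strong convergence requires neither \eqref{M2} nor any condition on the datum. When $M$ is only Lipschitz, we define $D_tM$ at every point as $\limsup_n n[M(x+v/n,t+1/n)-M(x,t)]$.

\begin{theorem}[Strong convergence]\label{th3}
Assume \eqref{M1}--\eqref{Lam}, and let $p^{\rm ini}$ be a fixed probability measure. Then $\sup_{t\le t_1}\|\bar p_\e(t)-\bar p_0(t)\|_1\to0$ as $\e\to0$, for every $t_1>0$.
\end{theorem}

\paragraph{Principle of the proof.}
We test \eqref{eps} against a bounded solution $\psi$ of the equation dual to \eqref{lim}, as is usual in averaging theory \cite{PSV}. The error made per unit time is shown to be $\e$ times the size of the jump of $\psi$ at a tumble. The squares of these jumps have a bounded time integral, by the classical carr\'e du champ identity for $\psi^2$ \cite{BGL}. The Cauchy--Schwarz inequality then gives $\sqrt t$.

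The difficulty is that the error is concentrated on cells which have just tumbled, and we have no bound on their density relative to $\bar p_\e$. We compare them with cells which have not tumbled and are at a distance $O(\e)$. This needs a Lipschitz estimate in $x$ for $\psi$, which we deduce from a minorization of Doeblin type. Such minorizations were used for the run-and-tumble equation in \cite{EY}.

\section{The rescaled variable and the dual equation}\label{sec:change}

We use the variable $y=(m-M)/\e$ of \cite{EO,PTV}, and set $u=D_tM$, $U=\sup|u|$ and $\gamma=g/2$. The measure $q_\e(s)$ is the law of the Markov process $Z_s=(X_s,\VV_s,Y_s)$ defined as follows. We have $\dot X=\VV$. The velocity jumps from $v$ to $v'$ at rate $\Lambda(Y_s,v',v)\nu(\mathrm dv')$. The continuous process $Y$ solves
\begin{equation}\label{sde}
\mathrm dY_s=-\frac1\e\big[G(\e Y_s)Y_s+u(X_s,\VV_s,s)\big]\mathrm ds+\sigma\sqrt{2/\e}\ud W_s+\mathrm dL_s .
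\end{equation}
Here $W$ is a Brownian motion and $L$ is the nondecreasing reflection term. It increases only when $m=0$, hence only when $Y\le-m_-/\e$. If $\sigma=0$ it vanishes, because $f(-M)>0$.

The tumbling generator is
\[
\JJ F(x,v,y)=\int_V\Lambda(y,v',v)\big[F(x,v',y)-F(x,v,y)\big]\nu(\mathrm dv').
\]
We write $\JJ^0$ for the same operator with the kernel $T(u(x,v,s),v',v)$. It defines the process associated with \eqref{lim}.

Fix $t>0$ and a Borel function $\phi(x,v)$ with $|\phi|\le1$. Let $\psi(x,v,s)$ be the expectation of $\phi$ at time $t$ for the limiting process started from $(x,v)$ at time $s$. Then $|\psi|\le1$, the function $\psi$ is Lipschitz along each line of free transport, and
\begin{equation}\label{dual}
D_s\psi+\JJ^0\psi=0,\qquad\psi(t)=\phi,\qquad\text{where }D_s=\p_s+v\cdot\nabla_x .
\end{equation}
With $\psi'=\psi(x,v',s)$ and $A_s=(\JJ-\JJ^0)\psi(s)$, we have
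\begin{equation}\label{id}
(D_s+\JJ)\psi=A_s,\qquad (D_s+\JJ)\psi^2=\int_V\Lambda(y,v',v)(\psi'-\psi)^2\nu(\mathrm dv')+2\psi A_s .
\end{equation}
Dynkin's formula and $\langle\bar p_0(t),\phi\rangle=\langle\bar p^{\rm ini},\psi(0)\rangle$ give
\begin{equation}\label{err}
\langle\bar p_\e(t)-\bar p_0(t),\phi\rangle=\int_0^t\EE A_s(Z_s)\ud s .
\end{equation}
By \eqref{T}, the function $A_s(x,v,\cdot)$ has mean zero under $\MM_{u(x,v,s)}$.

We now state the three estimates proved in Section~\ref{sec:apb}. The first two use only \eqref{M1}--\eqref{Lam}. They hold for $\e\le\e_0$, where $\e_0>0$ and the radius $R\ge1$ depend only on the assumptions.

\begin{lemma}\label{lemY}
Let $Y_r=y$ and $s\ge r$. Whether the tumbles are kept or suppressed,
\begin{gather}
\EE\cosh(nY_s)\le e^{-\gamma(s-r)/\e}\cosh(ny)+C,\qquad n=1,2,\label{mom}\\
\EE\int_r^se^{-\gamma(s-s')/\e}\ud L_{s'}\le C\e^2\big(e^{-\gamma(s-r)/\e}\cosh y+1\big).\label{loc}
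\end{gather}
The first time $\tau\ge r$ at which $|Y_\tau|\le R$ satisfies $\EE[\tau-r]\le C\e\,\big(\log(1+|y|)+\e|y|\big)$.
\end{lemma}

The variation of the signal during the adaptation time is measured by
\[
\Delta_\e(x,v,s)=\e+\frac1\e\int_0^sk\Big(\frac\theta\e\Big)\,\big|u(x-\theta v,v,s-\theta)-u(x,v,s)\big|\ud\theta,\qquad k(\theta)=(1+\theta^{-1/2})e^{-g\theta}.
\]
This function is bounded, and $\Delta_\e\le C\e$ under \eqref{M2}.

\begin{lemma}\label{lemA}
Let the process start at time $r$, with $X_r$ bounded and $|Y_r|\le R$, and let $s\ge r$. Let $A(x,v,y)$ and $\omega(x,v)$ be Borel functions, with $\omega$ locally bounded. Assume that, for some $a_0,a_1\ge0$ and all $(x,v)$,
\begin{gather}
\int A(x,v,\cdot)\ud\MM_{u(x,v,s)}=0,\qquad\|A(x,v,\cdot)\|_\sigma\le\omega(x,v),\notag\\
\int_V\omega\big(x+\theta(v'-v),v'\big)\nu(\mathrm dv')\le2\omega(x,v)+a_0+a_1\theta\qquad(0\le\theta\le1).\label{shift}
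\end{gather}
Then, with $\omega$ and $\Delta_\e(\cdot,\cdot,s)$ evaluated at $(X_s,\VV_s)$,
\[
|\EE A(Z_s)|\le C\,\EE[\Delta_\e\,\omega]+C\big(\e+e^{-\gamma(s-r)/\e}\big)\big(\EE\,\omega^2\big)^{1/2}+C\e\,(a_0+\e a_1).
\]
\end{lemma}

\begin{lemma}\label{lemP}
Assume \eqref{M1}--\eqref{M2}.

{\rm(i)} For all $z\in\RR^d$, we have $|\psi(x+z,v,s)-\psi(x,v,s)|\le C|z|+Ce^{-c(t-s)}$.

{\rm(ii)} If $M$ and $\phi$ are periodic in $x$, then $\sup\psi(s)-\inf\psi(s)\le Ce^{-c(t-s)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th1}]
The left-hand sides are at most $2$ and $I_\e\ge1$. We may therefore assume that $\e\le\e_0$ and, in the whole space, that $\e^2t\le1$.

\medskip\noindent{\bf Adapted cells.}
Let the process start at a time $r\le t$ from a point with $|y|\le R$. Set
\[
\omega_s(x,v)=\int_V|\psi'-\psi|\,\nu(\mathrm dv'),\qquad H(s)=\EE\int_V\big(\psi(X_s,v',s)-\psi(X_s,\VV_s,s)\big)^2\nu(\mathrm dv').
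\]
Then $\EE\,\omega_s^2\le H(s)\le4$, and the $\|\cdot\|_\sigma$ norms of $A_s$ and $\psi A_s$ are at most $C\omega_s$. The triangle inequality gives $\int\omega_s(x,v')\nu(\mathrm dv')\le2\omega_s(x,v)$. Together with Lemma~\ref{lemP}(i), this proves \eqref{shift} with $a_0=Ce^{-c(t-s)}$ and $a_1=C$. Lemma~\ref{lemA} yields
\[
|\EE A_s(Z_s)|+|\EE(\psi A_s)(Z_s)|\le C\e\sqrt{H(s)}+Ce^{-\gamma(s-r)/\e}+C\e\,e^{-c(t-s)}+C\e^2 .
\]
Let $\mathcal E$ be the integral of the left-hand side over $[r,t]$, and let $\mathcal D=\int_r^tH\ud s$. The last bound and the second identity in \eqref{id} give respectively
\[
\mathcal E\le C\e\sqrt{t\mathcal D}+C\e+C\e^2t,\qquad\lambda_-\mathcal D\le1+2\mathcal E .
\]
Hence $\mathcal E\le C\e(1+\sqrt t)+C\e^2t+\mathcal E/2$. Since $\e^2t\le\e\sqrt t$, we obtain $\mathcal E\le C\e(1+\sqrt t)$.

On the torus, Lemma~\ref{lemP}(ii) allows us to take the constant $\omega=Ce^{-c(t-s)}$ in Lemma~\ref{lemA}, with $a_0=a_1=0$. This gives $\mathcal E\le C\e$.

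\medskip\noindent{\bf General data.}
Split the integral in \eqref{err} at the time $\tau\wedge t$, with $\tau$ as in Lemma~\ref{lemY} for $r=0$. Since $|A_s|\le2\lambda_+$, the first part is at most $2\lambda_+\EE\tau\le C\e I_\e$. By the strong Markov property, the previous step applies to the second part. Taking the supremum over $\phi$ proves \eqref{main}.

\medskip\noindent{\bf The profile in $y$.}
Let $\Phi$ be as in the definition of $\|\cdot\|_*$, and set $A=\Phi-\int\Phi\ud\MM_{u(x,v,t)}$. On the event $\{\tau\le t/2\}$ we restart the process at $\tau$ and apply Lemma~\ref{lemA} with $\omega=2$. This gives
\[
|\EE A(Z_t)|\le2\,\mathbb P(\tau>t/2)+C\big(\e+e^{-\gamma t/(2\e)}\big)\le C\e\,(1+I_\e/t).
\]
The same bound therefore holds for $\|q_\e(t)-\bar p_\e(t)\MM_{D_tM}\|_*$, and \eqref{prof} follows from \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
We split \eqref{err} in the same way, and apply Lemma~\ref{lemA} with a constant $\omega$. Since $\Delta_\e\ge\e$, we find
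\begin{equation}\label{rough}
\|\bar p_\e(t)-\bar p_0(t)\|_1\le C\,\EE[\tau\wedge t]+C\e+C\int_0^t\langle\bar p_\e(s),\Delta_\e(s)\rangle\ud s .
\end{equation}
The term $\EE[\tau\wedge t_1]$ tends to zero, by Lemma~\ref{lemY} and dominated convergence with respect to $p^{\rm ini}$.

Let $p_*$ solve \eqref{lim} with the constant kernel $\lambda_+$ and the datum $\bar p^{\rm ini}$. We have $D_s\bar p_\e\le\lambda_+\int\bar p_\e\ud\nu$, and $e^{\lambda_+s}p_*$ satisfies this relation with equality. Iterating Duhamel's formula gives
\begin{equation}\label{pstar}
\bar p_\e(s)\le e^{\lambda_+s}p_*(s).
\end{equation}
On $[0,t_1]$, a path of the process associated with $p_*$ consists of finitely many segments. On the line carrying a segment, $u$ is a bounded measurable function of time. By the continuity of translations in $L^1$, the integral of $\Delta_\e$ along the path tends to zero. Dominated convergence concludes the proof.
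\end{proof}

\section{A priori bounds}\label{sec:apb}

\paragraph{Proof of Lemma~\ref{lemY}.}
Let $\mathcal L=-(G(\e y)y+u)\p_y+\sigma\p^2_{yy}$, where $|u|\le U$. Take $R=1+(4U+4\gamma+16)/g_-$ and $\e\le\min(1,1/R)$. For $|y|\ge R$, assumption \eqref{F} gives $G(\e y)|y|\ge g_-R/2$, and $|\sinh ny|\ge\frac12\cosh ny$. Hence, for all $y$,
\[
\mathcal L\cosh(ny)\le-\gamma\cosh(ny)+C .
\]
When $L$ increases, the derivative of $\cosh(ny)$ is at most $-\sinh(m_-/\e)$. It\^o's formula, with the usual localization, yields
\[
\EE\cosh(nY_s)+\sinh\Big(\frac{m_-}\e\Big)\,\EE\int_r^se^{-\gamma(s-s')/\e}\ud L_{s'}\le e^{-\gamma(s-r)/\e}\cosh(ny)+C .
\]
This proves \eqref{mom} and \eqref{loc}.

For $|y|\ge R$, set $\Theta(y)=\log|y|+\e|y|\ge0$. Then $\Theta'=(1+\e|y|)/y$ and $\Theta''<0$, so that
\[
\mathcal L\Theta\le-g_-+U(R^{-1}+\e)\le-g_-/2 .
\]
The reflection acts only where $\Theta'<0$. Optional stopping gives $\EE[\tau-r]\le2\e\,\Theta(y)/g_-$.\qed

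\paragraph{Adaptation during one run.}
Consider a cell which does not tumble on $[r,s]$, starts from $Y_r=y$, and arrives at $(x,v)$ at time $s$. Let $u_{s'}$ be the value of $u$ along its run. We claim that
\begin{equation}\label{run}
\Big|\EE\varphi(Y_s)-\int\varphi\ud\MM_{u_s}\Big|\le C\,\|\varphi\|_\sigma\Big(e^{-\gamma(s-r)/\e}\cosh y+\Delta_\e(x,v,s)\Big).
\end{equation}

By approximation, we may take $\varphi$ smooth with bounded derivatives and $\|\varphi\|_\sigma\le1$. Let $y_0=m_-/\e$. If $\sigma=1$, we may also assume that $\varphi$ vanishes on $(-\infty,-y_0/2]$. Indeed, by \eqref{mom}, the mass of $(-\infty,-y_0/4]$ under the law of $Y_s$ and under $\MM_{u_s}$ is bounded by the right-hand side of \eqref{run}.

Let $N$ be a standard normal variable, and define
\[
w(\theta,y)=\EE\,\varphi\big(e^{-g\theta}y-(1-e^{-g\theta})u_s/g+\sigma\varsigma_\theta N\big),\qquad\varsigma_\theta^2=(1-e^{-2g\theta})/g .
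\]
This function solves $\p_\theta w=-(gy+u_s)\p_yw+\sigma\p^2_{yy}w$. If $\sigma=0$, then $|\p_yw|\le e^{-g\theta}$. If $\sigma=1$, then $\p_yw=e^{-g\theta}\varsigma_\theta^{-1}\EE[N\varphi(\cdots)]$. In both cases $|\p_yw|\le Ck(\theta)$. Since $\MM_{u_s}$ is invariant and $|w|\le1$, it follows that
\[
\Big|w(\theta,y)-\int\varphi\ud\MM_{u_s}\Big|\le C(1+|y|)e^{-g\theta}.
\]

For $y\le-y_0$ we have the better bound $|\p_yw|\le Ce^{-g\theta}$. This needs a proof only if $\sigma=1$ and $e^{-g\theta}\ge3/4$. In that case, for small $\e_0$, the argument of $\varphi$ has mean at most $-y_0/2-1$. Therefore $|\EE[N\varphi(\cdots)]|\le\EE[N\mathbf 1_{\varsigma_\theta N\ge1}]\le\varsigma_\theta$, as required.

It\^o's formula and \eqref{sde} give
\[
\EE\varphi(Y_s)-w\Big(\frac{s-r}\e,y\Big)=\EE\int_r^s\p_yw\Big(\frac{s-s'}\e,Y_{s'}\Big)\Big[\frac{(g-G(\e Y_{s'}))Y_{s'}}\e\ud s'+\frac{u_s-u_{s'}}\e\ud s'+\mathrm dL_{s'}\Big].
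\]
We have $|(g-G(\e y))y|\le C\e\cosh y$. By \eqref{mom} and $\gamma<g$, the first term is at most $C\e(e^{-\gamma(s-r)/\e}\cosh y+1)$. The second is at most $C\Delta_\e$, and the third is bounded by \eqref{loc}. This proves \eqref{run}.

\paragraph{Proof of Lemma~\ref{lemA}.}
Let $\ell=\min(1,s-r)$. Let $F_\theta(x,v,y)$ be the expectation of $A$ at time $s$ for a cell which is in the state $(x,v,y)$ at time $s-\theta$ and does not tumble afterwards. Duhamel's formula reads
\begin{equation}\label{duh}
\EE A(Z_s)=\EE F_\ell(Z_{s-\ell})+\int_0^\ell\EE\,\JJ F_\theta(Z_{s-\theta})\ud\theta .
\end{equation}
By \eqref{run},
\[
|F_\theta(x,v,y)|\le Ce^{-\gamma\theta/\e}\cosh y\;\omega(x+\theta v,v)+C(\Delta_\e\omega)(x+\theta v,v).
\]

For a nonnegative function $\varpi(x,v)$, define the random variables
\[
P_\theta[\varpi]=\varpi(X_{s-\theta}+\theta\VV_{s-\theta},\VV_{s-\theta}),\qquad P'_\theta[\varpi]=\int_V\varpi(X_{s-\theta}+\theta v',v')\,\nu(\mathrm dv').
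\]
They correspond to the loss and gain parts of $\JJ$. We have
\begin{equation}\label{dom}
\EE P_\theta[\varpi]\le e^{\lambda_+}\EE\,\varpi(X_s,\VV_s),\qquad\int_0^\ell\EE P'_\theta[\varpi]\ud\theta\le\frac{e^{\lambda_+}}{\lambda_-}\,\EE\,\varpi(X_s,\VV_s).
\end{equation}
The first bound holds because, given the past, no tumble occurs in $(s-\theta,s]$ with probability at least $e^{-\lambda_+}$. For the second, decompose $\EE\,\varpi(X_s,\VV_s)$ according to the time $s-\theta$ and the outcome $v'$ of the last tumble, and use $\Lambda\ge\lambda_-$.

By \eqref{dom}, the terms of \eqref{duh} which contain $\Delta_\e\omega$ contribute at most $C\,\EE[\Delta_\e\omega]$. The other terms contribute at most
\[
Ce^{-\gamma\ell/\e}\,\EE\big[\cosh Y_{s-\ell}\,P_\ell[\omega]\big]+C\int_0^\ell e^{-\gamma\theta/\e}\,\EE\big[\cosh Y_{s-\theta}\,(P_\theta[\omega]+P'_\theta[\omega])\big]\ud\theta .
\]
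Using \eqref{dom} for $P'_\theta$ here would lose the factor $\e$ that comes from the exponential. Instead, \eqref{shift} gives $P'_\theta[\omega]\le2P_\theta[\omega]+a_0+a_1\theta$. By the Cauchy--Schwarz inequality, \eqref{mom} with $n=2$, and the first bound in \eqref{dom} for $\omega^2$,
\[
\EE\big[\cosh Y_{s-\theta}\,P_\theta[\omega]\big]\le C\big(\EE\,\omega(X_s,\VV_s)^2\big)^{1/2}.
\]
It remains to integrate in $\theta$ and to use $e^{-\gamma\ell/\e}\le e^{-\gamma(s-r)/\e}+C\e$.\qed

\paragraph{Proof of Lemma~\ref{lemP}.}
Let $\mathcal S$ be the solution operator of \eqref{dual} from time $s+\ell$ to time $s$. It is positive and $\mathcal S1=1$. Keeping only the paths with exactly $d+1$ tumbles, we find for $F\ge0$
\begin{equation}\label{minor}
\mathcal SF(x,v)\ge e^{-\lambda_+\ell}\lambda_-^{d+1}\iint F\Big(x+\theta_0v+(\ell-\theta_0)v_{d+1}+\sum_{i=1}^d\theta_i(v_i-v_{d+1}),\,v_{d+1}\Big)\ud\theta\ud\nu^{\otimes(d+1)} .
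\end{equation}
Here the durations $(\theta_0,\dots,\theta_d)$ are restricted to $[0,\ell/(d+1)]^{d+1}$. The velocities $(v_1,\dots,v_{d+1})$ are restricted to the set $O$ on which the matrix with columns $v_i-v_{d+1}$ has an inverse of norm at most $n$. The support of $\nu$ contains $d+1$ affinely independent points, so we can fix $n$ such that $O$ has positive measure.

(i) Take $\ell=1$ and write the right-hand side of \eqref{minor} as $\alpha\Pi F$, with $\Pi1=1$ and $\alpha\in(0,1)$. Let $F^z=F(\cdot+z,\cdot)$. Replacing $F$ by $F^z$ amounts to translating the cube of the variables $(\theta_1,\dots,\theta_d)$ by at most $n|z|$. Hence $\|\Pi(F^z-F)\|_\infty\le C|z|\,\|F\|_\infty$.

The kernel $T(u(x,v,s),v',v)$ is Lipschitz in $x$, so Duhamel's formula gives $\|(\mathcal SF)^z-\mathcal S(F^z)\|_\infty\le C|z|\,\|F\|_\infty$. The operator $\mathcal S-\alpha\Pi$ is positive and has norm $1-\alpha$. Therefore
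\[
\|\psi^z(s)-\psi(s)\|_\infty\le C|z|+(1-\alpha)\|\psi^z(s+1)-\psi(s+1)\|_\infty ,
\]
and (i) follows by iteration.

(ii) For a fixed large $\ell$ and all velocities in $O$, the parallelepiped described by $\sum_i\theta_i(v_i-v_{d+1})$ contains a period cell. For periodic $F\ge0$, \eqref{minor} then bounds $\mathcal SF$ from below by a positive multiple of the average of $F(z,v_{d+1})$ over the torus and $O$. This average does not depend on $(x,v)$. Hence $\mathcal S$ contracts the oscillation by a fixed factor.\qed

\section{Comments on the model}\label{sec:com}

\paragraph{Saturating adaptation.}
With the preferred activity equal to $1/2$, the adaptation law of {\em E. coli} given in \cite[Section 5]{PTV} has the form $f(r)=-\tanh(ar)$, $a>0$. It is bounded, so it does not satisfy the condition $\inf G>0$ of \cite{PTV}. It does satisfy \eqref{F}.

\paragraph{Unbounded velocities and degenerate kernels.}
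Theorem~\ref{th1} uses the bounds $\lambda_\pm$ and the boundedness of $V$, as \cite{PTV} does. The estimate \eqref{blau} needs neither. In its setting the error is still of first order.

\begin{proposition}\label{prB}
Let $V\subset\RR^d$ be open, with $\nu$ the Lebesgue measure. Let $m\in\RR$, $\sigma=1$, $f(r)=-r$ and $M\in W^{2,\infty}$. Assume that $\Lambda\ge0$, and that
\[
\sup_{y,v}\int_V(1+|v'|^2)\Lambda(y,v',v)\ud v'\qquad\text{and}\qquad\sup_{\e\le1}\int\Big(|v|^2+\frac{|m-M|}\e\Big)\ud p^{\rm ini}
\]
are finite. Then $\|\bar p_\e(t)-\bar p_0(t)\|_1\le C\e(1+t)^2$, where $C$ also depends on these two quantities.
\end{proposition}

\begin{proof}
The assumption on $\Lambda$ gives $|A_s|\le C$ and $\EE|\VV_s|^2\le C(1+s)$. Solving the linear equation \eqref{sde}, in which $L=0$, then gives $\EE|Y_s|\le C(1+s)$.

After a run of duration $\theta$ started from $y$, the variable $Y_s$ is Gaussian with variance $1-e^{-2\theta/\e}$. Its mean differs from $-u_s$ by at most
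\[
C(1+|y|+|v|)e^{-\theta/\e}+C\e(1+|v|^2).
\]
With a larger $C$, this quantity bounds the total variation distance between the law of $Y_s$ and $\MM_{u_s}$. It therefore bounds $|F_\theta|$ in \eqref{duh}, and also $|\JJ F_\theta|$ by the assumption on $\Lambda$. With $\ell=\min(1,s)$ we obtain $|\EE A_s(Z_s)|\le C(1+s)(\e+e^{-s/\e})$, and we conclude by \eqref{err}.
\end{proof}

We do not claim that the growth in $t$ is optimal in this generality.

\paragraph{A signal produced by the cells.}
Let now $M=\Phi(S)$, where $\Phi\in C^2([0,\infty))$, $\Phi\ge m_-$, and $S-\Delta S=\rho:=\int\bar p\ud\nu$. We do not discuss existence for the coupled problems; see \cite{L} for a closely related system.

\begin{proposition}\label{prN}
Assume \eqref{F} and \eqref{Lam}, and let $\bar p^{\rm ini}$ have a bounded density. Any solutions $p_\e$ and $\bar p_0$ of the coupled problems on $[0,t_1]$ satisfy $\|\bar p_\e(t)-\bar p_0(t)\|_1\le C\e I_\e$, where $C$ also depends on $t_1$, $\Phi$ and $\|\bar p^{\rm ini}\|_\infty$.
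\end{proposition}

\begin{proof}
By \eqref{pstar}, $\bar p_\e$ is bounded in $L^1\cap L^\infty$, and so is $\bar p_0$. Let $j=\int v\bar p\ud\nu$. Then $\p_t\rho=-\nabla\cdot j$, and $\p_tj+\nabla\cdot\int v\otimes v\,\bar p\ud\nu$ is bounded by $C\rho$.

The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable. Hence the signals $M_\e$ and $M_0$ of the two problems are uniformly Lipschitz in $(x,t)$, and
\[
\|D_tM_\e-D_tM_0\|_{L^1}\le C\|\bar p_\e-\bar p_0\|_1 .
\]
By Plancherel's theorem, $\nabla^2_{x,t}M_\e$ is bounded in $L^\infty_tL^2_x$. The Cauchy--Schwarz inequality then gives $\langle\bar p_\e(s),\Delta_\e(s)\rangle\le C\e$ for almost every $s$.

Let $\tilde p_\e$ solve the linear equation \eqref{lim} with the signal $M_\e$. By \eqref{rough}, we have $\|\bar p_\e-\tilde p_\e\|_1\le C\e I_\e$. Since $T$ is Lipschitz in $u$ and $\bar p_0$ is bounded, we also have $\|\tilde p_\e(t)-\bar p_0(t)\|_1\le C\int_0^t\|\bar p_\e-\bar p_0\|_1\ud s$. Gronwall's lemma concludes.
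\end{proof}

\section{Illustration: lower bounds for a travelling wave}\label{sec:ex}

We prove Theorem~\ref{th2}. Periodic travelling waves are also the test case of the simulations in \cite{PTV}. Set
\[
h(y)=\tanh(1-y),\qquad\bar h(u)=\int h\ud\MM_u=\EE\,h(-u+\sigma N).
\]
Then $T=1+\delta\bar h(u)$ and $u=\kappa(v^1-1)\cos(x^1-s)$. The function $\bar h$ is strictly increasing. Moreover $\bar h''(0)=\EE\,h''(\sigma N)<0$, because $h''$ is odd about $y=1$ and negative for $y<1$.

For part (i), we first show that the mean positions in the two models separate at a speed of order $\e$. We then detect this with a bounded test function.

\paragraph{The mean displacement.}
In this paragraph the constants do not depend on $\delta\in(0,\frac12]$. Let $\langle\phi\rangle$ be the average of a periodic function $\phi$ over the torus and $V$. If $|\phi|\le1$, then
\begin{equation}\label{per}
|\langle\bar p_\e(t)-\bar p_0(t),\phi\rangle|\le C\delta\e,\qquad|\langle\bar p_0(t),\phi\rangle-\langle\phi\rangle|\le C\delta .
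\end{equation}
The first bound is the estimate on the torus, in which $A_s$ now has a factor $\delta$. For the second, note that $\langle\bar p_0(t),\phi\rangle=\langle\psi(0)\rangle$. By \eqref{dual} and Lemma~\ref{lemP}(ii), we have $|\frac{\mathrm d}{\mathrm ds}\langle\psi(s)\rangle|\le C\delta e^{-c(t-s)}$.

The velocity has mean zero after a tumble, so $\frac{\mathrm d}{\mathrm ds}\EE[X^1_s+\VV^1_s]=-\delta\,\EE[h(Y_s)\VV^1_s]$. The same identity holds for the limit, with $\bar h(u)$ in place of $h$. Writing $u_s=u(X_s,\VV_s,s)$ and using \eqref{per}, we get
\begin{equation}\label{mean}
\langle\bar p_\e(t)-\bar p_0(t),x^1+v^1\rangle=-\delta\int_0^t\EE\big[\VV^1_s\,(h(Y_s)-\bar h(u_s))\big]\ud s+O(\delta^2\e t).
\end{equation}

To evaluate the integral we use a corrector, as in \cite{PSV}:
\[
K(u,y)=\int_0^\infty\Big[\EE\,h\big(-u+e^{-\theta}(y+u)+\sigma\sqrt{1-e^{-2\theta}}\,N\big)-\bar h(u)\Big]\ud\theta .
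\]
It solves $-(y+u)\p_yK+\sigma\p^2_{yy}K=\bar h(u)-h(y)$. Differentiating under the integral, we find for $|u|\le1$ that $\p_yK$ and $\p_y\p_uK$ are bounded and that $|K|+|\p_uK|\le C(1+|y|)$. We apply It\^o's formula to $\e\VV^1_sK(u_s,Y_s)$. Summing \eqref{loc} over intervals of length $\e$ gives $\EE L_t\le C\e(1+t)$, and so
\[
\int_0^t\EE\big[\VV^1_s(h(Y_s)-\bar h(u_s))\big]\ud s=\e\int_0^t\EE B_s(Z_s)\ud s+O(\e+\e^2t).
\]
Here, with $u'=u(x,v',s)$,
\[
B_s=v^1\,\p_uK(u,y)\,D_su+\Lambda(y)\Big[\int_Vv'^1K(u',y)\,\nu(\mathrm dv')-v^1K(u,y)\Big].
\]

We have $|B_s|+|\p_yB_s|\le C(1+|y|)$. Replacing $y$ by its projection on $[-\e^{-1/2},\e^{-1/2}]$ changes the expectations by $O(\sqrt\e)$, thanks to \eqref{mom}. We can then apply Lemma~\ref{lemA} with $\omega=C\e^{-1/2}$. Together with \eqref{per}, this gives
\[
\int_0^t\EE B_s(Z_s)\ud s=\int_0^t\Big\langle\int B_s\ud\MM_u\Big\rangle\ud s+O\big(\sqrt\e\,(1+t)+\delta t\big).
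\]

A sum of independent Gaussian variables is Gaussian, so
\[
\Gamma(u',u):=\int K(u',\cdot)\ud\MM_u=\int_0^1\big[\bar h(u'+r(u-u'))-\bar h(u')\big]\frac{\mathrm dr}r .
\]
In particular $\Gamma(u,u)=0$ and $\int\p_uK(u,\cdot)\ud\MM_u=-\bar h'(u)$. The term $v^1\bar h'(u)D_su=v^1(v^1-1)\p_{x^1}\bar h(u)$ has average zero. Hence
\[
\Big\langle\int B_s\ud\MM_u\Big\rangle=\beta+O(\delta),\qquad\beta=\Big\langle\int_Vv'^1\,\Gamma(u',u)\,\nu(\mathrm dv')\Big\rangle .
\]
Taylor's formula gives
\[
\Gamma(u',u)=\bar h'(0)(u-u')+\bar h''(0)\big[u'(u-u')+\tfrac14(u-u')^2\big]+O(\kappa^3).
\]
The linear term has average zero in $x^1$, and the odd moments of $\nu$ vanish. Therefore
\[
\beta=\tfrac12\kappa^2\,\bar h''(0)\int_V(v^1)^2\ud\nu+O(\kappa^3).
\]
We fix $\kappa$ so small that $\beta<0$. The right-hand side of \eqref{mean} equals $-\delta\e\,[\beta t+O(1+\delta t+\sqrt\e\,t)]$. We now fix $\delta$ small. For small $\e$ and large $t$, we obtain
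\begin{equation}\label{drift}
\langle\bar p_\e(t)-\bar p_0(t),x^1+v^1\rangle\ge\tfrac12\delta|\beta|\,\e t .
\end{equation}

\paragraph{Two solutions of the dual equation.}
From now on the constants may depend on $\delta$. In the variables $z=x^1-s\in\RR/2\pi\mathbb Z$ and $v$, the limiting process is autonomous, with generator $\mathcal A=(v^1-1)\p_z+\JJ^0$. By Lemma~\ref{lemP}(ii), it has an invariant law $\pi$, and $\mathcal R=\int_0^\infty e^{\theta\mathcal A}\ud\theta$ is bounded on the continuous functions of $\pi$-mean zero. On these functions $\mathcal A\mathcal R=-\mathrm{Id}$.

Set $b=\pi(v^1)$ and $\chi_1=\mathcal R(v^1-b)$. Then
\[
\zeta(x,v,s)=x^1-bs+\chi_1(x^1-s,v)
\]
solves $(D_s+\JJ^0)\zeta=0$. By \eqref{drift}, and \eqref{per} applied to $\chi_1-v^1$, there are $t_0\ge1$ and $\e_1>0$ such that
\begin{equation}\label{zeta}
\langle\bar p_\e(t)-\bar p_0(t),\zeta(t)\rangle\ge c\,\e t\qquad\text{for }t\ge t_0,\ \e\le\e_1 .
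\end{equation}

The second solution comes from Nagaev's spectral method \cite{N}. For small real $\xi$, the map
\[
\chi\mapsto1+i\xi\,\mathcal R\big[(v^1-\pi(v^1\chi))\chi\big]
\]
is a contraction of $\{\pi(\chi)=1,\ \|\chi\|_\infty\le2\}$. Its fixed point $\chi$ and the number $\mu=i\xi\,\pi(v^1\chi)$ satisfy
\[
\mathcal A\chi=(\mu-i\xi v^1)\chi,\qquad\chi=1+i\xi\chi_1+O(\xi^2),\qquad\mu=i\xi b+O(\xi^2).
\]
Hence $\psi=e^{i\xi x^1-\mu s}\chi(x^1-s,v)$ also solves $(D_s+\JJ^0)\psi=0$. The initial datum has compact support, so \eqref{id} and \eqref{err} apply to both $\zeta$ and $\psi$.

\paragraph{Proof of (i).}
Fix $t\ge t_0$ and let $\Sigma^2=\sup_{s\le t}\EE(X^1_s-bs)^2$, which is finite. We use the second identity in \eqref{id} for $\zeta$. The integral term is bounded, and Lemma~\ref{lemA} applies to the other term with $\omega=C(1+|x^1-bs|)$. This gives $\Sigma^2\le Ct+C\e t(1+\Sigma)$, and so $\Sigma\le C(\sqrt t+\e t)$.

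Choose $\xi=\eta/(\sqrt t+\e t)$, with $\eta\in(0,1]$ small. For $s\le t$ we have $\xi^2s\le1$ and $\xi s\le\sqrt t$. Hence $|\psi|\le C$ and
\[
|e^{i\xi x^1-\mu s}-1|\le C\xi\big(|x^1-bs|+\sqrt t\,\big).
\]
The dual solution $\Xi=\psi-i\xi\zeta$ therefore satisfies
\[
|\Xi(x,v',s)-\Xi(x,v,s)|\le C\xi^2\big(|x^1-bs|+\sqrt t\,\big).
\]
We apply \eqref{err} and Lemma~\ref{lemA} to its real and imaginary parts, taking for $\omega$ a multiple of this last bound, with $a_0=0$ and $a_1=C\xi^2$. We get
\[
|\langle\bar p_\e(t)-\bar p_0(t),\Xi(t)\rangle|\le C\e t\,\xi^2(\Sigma+\sqrt t\,)\le C\eta\,\xi\e t .
\]
Together with \eqref{zeta}, this yields
\[
C\|\bar p_\e(t)-\bar p_0(t)\|_1\ge|\langle\bar p_\e(t)-\bar p_0(t),\psi(t)\rangle|\ge(c-C\eta)\,\xi\e t=(c-C\eta)\,\eta\,\frac{\e\sqrt t}{1+\e\sqrt t}\,.
\]
Fixing $\eta$ small proves (i).\qed

\paragraph{Proof of (ii).}
Here $u=0$, so the evolution of $Y$ does not depend on the tumbles. Hence
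\[
\EE\,\VV^1_1=\EE\,\VV^1_0\ \EE\exp\Big(-\int_0^1\Lambda(Y_s)\ud s\Big),
\]
and the corresponding quantity for the limit is $e^{-T(0)}\,\EE\,\VV^1_0$. Since $e^a\ge1+a$,
\[
\langle\bar p_\e(1)-\bar p_0(1),v^1\rangle\ge c\int_0^1\big[\bar h(0)-\EE\,h(Y_s)\big]\ud s .
\]
We have $Y_0\ge1/\e$, the reflection only increases $Y$, and $h$ is decreasing. Solving \eqref{sde} therefore gives
\[
\EE\,h(Y_s)\le\bar h\big(-\e^{-1}e^{-s/\e}\big)+Ce^{-2s/\e}.
\]
The first term on the right is always less than $\bar h(0)$, and it is at most $\bar h(-1)$ for $s\le\e|\log\e|$. The integral is thus at least $(\bar h(0)-\bar h(-1))\,\e|\log\e|-C\e$, which proves (ii).\qed

\end{document}
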